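\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal C}
\newcommand{\occ}{\operatorname{\mathsf{occ}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\title{Patterns, Moments, Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How often does counting permutations by a pattern produce the moments of a probability measure? Blitvi\'c and Steingr\'imsson found that it does so for most patterns of length three. We show that among consecutive patterns this happens only finitely often: the avoiders of a sufficiently long consecutive pattern are never counted by a moment sequence. The same holds when occurrences receive any weight $q\in[0,1)$, and for sets of up to $e^{\varepsilon m}$ patterns of length $m$. We also determine all consecutive patterns that give a moment sequence for every weight. They are $1$, $12$, $21$, $123$ and $321$, all captured by the continued fraction of Blitvi\'c and Steingr\'imsson.

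For classical patterns we find a second obstruction. For almost every such pattern, and all $q<1$ close enough to $1$, the weighted counts are not a moment sequence and are not even log-convex.
\end{abstract}

\section{Introduction}

A real sequence $(a_n)_{n\ge0}$ is a \emph{moment sequence} if $a_n=\int_\R x^n\,d\mu(x)$ for some positive Borel measure $\mu$, or, equivalently, if all Hankel matrices $(a_{i+j})_{0\le i,j\le n}$ are positive semidefinite. The factorials are the moments of the exponential law, and this positivity survives many restrictions on the permutations being counted. Rains~\cite{Rains} expressed the numbers of avoiders of a monotone classical pattern as moments, using traces of random unitary matrices. Elvey Price~\cite{EP} treated $1342$ and asked whether every classical pattern gives the moments of a measure on $[0,\infty)$. Numerical evidence for lengths four and five appears in~\cite{BEGM,CCGI}, and Vatter~\cite{Vatter} has raised the weaker question of log-convexity.

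Blitvi\'c and Steingr\'imsson~\cite{BS} brought consecutive and vincular patterns into this picture. They introduced a fourteen-parameter continued fraction $\cf$ and showed that the avoiders of a pattern of length three are counted by a moment sequence exactly when their generating function is a specialization of $\cf$. Up to symmetry, only the consecutive pattern $132$ fails, by a computation of a Hankel determinant. For several patterns $\cf$ gives the whole distribution of the number of occurrences, which is the object studied here.

\begin{definition}\label{def-M}
Let $\tau$ be a consecutive or classical pattern, and let $\occ_\tau(\sigma)$ be its number of occurrences in $\sigma$. For $q\ge0$, put
\[
M_n^\tau(q)=\sum_{\sigma\in\cs_n}q^{\occ_\tau(\sigma)}.
\]
For a set $T$ of patterns, $M_n^T(q)$ is defined in the same way from $\sum_{\tau\in T}\occ_\tau$.
\end{definition}

Thus $M_n^\tau(0)$ counts avoiders and $M_n^\tau(1)=n!$. One hope expressed in~\cite{BS} is that the moment property admits results covering patterns in general, although their enumeration is out of reach. We give such results, and they show that positivity is exceptional. Our main theorem (Theorem~\ref{thm-main}) rules it out for the avoiders of \emph{every} sufficiently long consecutive pattern, with no assumption on how the pattern overlaps itself. Theorem~\ref{thm-class} classifies the consecutive patterns, of all lengths, whose entire distribution is positive. Theorem~\ref{thm-classical} shows that for almost all classical patterns the distribution violates positivity already in a $2\times2$ Hankel minor.

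Two limitations should be stated at once. The length threshold in Theorem~\ref{thm-main} is large, and we do not compute it. Also, Theorem~\ref{thm-classical} does not reach $q=0$, so it does not answer the questions of Elvey Price and Vatter.

\begin{center}---------\end{center}

Section~\ref{sec-def} states the main theorem, together with the generating function and the analytic criterion on which it rests. Section~\ref{sec-ext} contains its consequences and the two companion theorems, with their proofs. The main theorem is proved in Section~\ref{sec-central}, which closes with a comparison to earlier methods.

\section{Definitions and the Main Theorem}\label{sec-def}

A \emph{classical occurrence} of $\tau\in\cs_m$ in a word with distinct real letters is a subsequence of length $m$ whose letters are ordered like those of $\tau$. The occurrence is \emph{consecutive} if it occupies $m$ adjacent positions. Except in Section~\ref{sec-classical}, all patterns below are consecutive.

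\begin{theorem}\label{thm-main}
There are absolute constants $m_0$ and $\varepsilon>0$ with the following property. Let $m\ge m_0$, let $T\subseteq\cs_m$ be a set of consecutive patterns with $1\le|T|\le e^{\varepsilon m}$, and let $0\le q<1$. Then $(M_n^T(q))_{n\ge0}$ is not a moment sequence.
\end{theorem}

We will use the cluster method of Goulden and Jackson~\cite{GJ}, in its version for permutations~\cite{EN}. Let $m\ge2$, and let $X_1,X_2,\ldots$ be independent and uniform on $[0,1]$.

\begin{definition}
A \emph{scheme} is a set of integers $S=\{1=i_1<\cdots<i_j\}$ whose gaps $i_{h+1}-i_h$ are at most $m-1$. Its \emph{windows} are the intervals of positions $[i_h,i_h+m-1]$, and its \emph{length} is $n(S)=i_j+m-1$. We write $P(S)$ for the probability that, in every window of $S$, the variables $X_i$ form a pattern from $T$.
\end{definition}

Expand $q^{\occ}=(1+(q-1))^{\occ}$ as a sum over sets of occurrences, and split each set into maximal overlapping chains. Different chains involve independent variables, so
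\begin{equation}\label{eq-cluster}
A(z):=\sum_{n\ge0}M_n^T(q)\frac{z^n}{n!}=\frac1{\omega(z)},\qquad \omega(z)=1-z+C(z),
\end{equation}
where
\begin{equation}\label{eq-C}
C(z)=-\sum_S(q-1)^{|S|}P(S)\,z^{n(S)}.
\end{equation}
These series converge near $0$. A representing measure would control $A$ on a much larger region.

\begin{lemma}\label{lem-strip}
Suppose the $M_n^T(q)$ are the moments of $\mu$. Suppose also that $\omega$ is analytic in $|z|<R$ and has no zero on $(-r,0]$, where $0<r\le R$. Then $L(z)=\int e^{zx}d\mu(x)$ is analytic in the strip $-r<\re z<0$, where it satisfies $|L(z)|\le L(\re z)$. Moreover, $L\omega=1$ at all points of the strip with $|z|<R$.
\end{lemma}

\begin{proof}
Since $M^T_{2n}(q)\le(2n)!\max(1,q)^{2n}$, the function $\cosh(\delta x)$ is $\mu$-integrable for some $\delta>0$. Hence $L=A$ near $0$. Let $x_0$ be the supremum of those $x$ with $L(-x)<\infty$. Then $L$ is analytic for $-x_0<\re z<\delta$, and $L\omega=1$ on the intersection of this strip with the disc.

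By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite[Ch.~II, Thm.~5b]{Widder}. If $x_0<r$, then $1/\omega$ would continue $L$ analytically across $-x_0$. So $x_0\ge r$. The bound on $|L|$ is the triangle inequality.
\end{proof}

\section{Corollaries and Extensions}\label{sec-ext}

\subsection{Avoidance of consecutive patterns}

Taking $q=0$ and $|T|=1$ in Theorem~\ref{thm-main} gives the following.

\begin{corollary}\label{cor-finite}
There are only finitely many consecutive patterns whose avoiders are counted by a moment sequence.
\end{corollary}

In particular, for a sufficiently long consecutive pattern, the numbers of avoiders are not the moments of any self-adjoint random variable, classical or noncommutative. This applies to monotone patterns too, in contrast with the theorem of Rains for their classical counterparts.

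\subsection{Classification of the positive distributions}

If we ask for positivity of the whole distribution, the exceptions can be listed.

\begin{theorem}\label{thm-class}
For a consecutive pattern $\tau$ of any length, the following are equivalent.
\begin{enumerate}
\item $(M_n^\tau(q))_{n\geq0}$ is a moment sequence for all $q\ge0$.
\item $(M_n^\tau(q))_{n\geq0}$ is a moment sequence for all $q$ in some open interval containing $1$.
\item $\tau$ is one of $1$, $12$, $21$, $123$, $321$.
\end{enumerate}
In these cases $\sum_nM_n^\tau(q)z^n$ is a specialization of $\cf$.
\end{theorem}

Let $\tau\in\cs_m$ with $m\ge3$, and put $d=m-1$. Near $q=1$ the dominant schemes will be those whose successive windows share a single position. Accordingly, let
\[
G(w)=1+\sum_{j\ge1}\gamma_jw^j,\qquad\gamma_j=P\bigl(\{1,1+d,\ldots,1+(j-1)d\}\bigr).
\]
The event defining $\gamma_j$ forces a prescribed monotone order on $X_1,X_{1+d},\ldots,X_{1+jd}$. Therefore $\gamma_j\le1/(j+1)!$, and $G$ is entire with $|G(w)|\le e^{|w|}$.

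\begin{lemma}\label{lem-zero}
The function $G$ has a zero. If $\tau=132$, it has no real zero.
\end{lemma}

\begin{proof}
If $G$ has no zero, Hadamard's factorization theorem gives $G(w)=e^{\gamma_1w}$, so $(j!\gamma_j)^{1/j}=1/m!$ for all $j$. By complementation we may assume that $a=\tau(1)<\tau(m)$.

If $\tau(m)\ge a+2$, each window has an interior letter whose value lies between those of its endpoints. Then $\gamma_j\le1/(2j+1)!$, and $(j!\gamma_j)^{1/j}\to0$, a contradiction.

Now let $\tau(m)=a+1$. Given that the endpoints of a window have values $x<y$, the window forms $\tau$ with probability
\[
K(x,y)=\frac{x^{a-1}(1-y)^{m-a-1}}{(a-1)!\,(m-a-1)!}.
\]
Integrating over the increasing sequence of endpoint values gives, as in~\cite[Section~3]{BKS},
\[
\gamma_j=\frac1{(j-1)!}\iint_{0<x<y<1}K(x,y)\Bigl(\int_x^yK(v,v)\,dv\Bigr)^{j-1}dx\,dy.
\]
Hence $(j!\gamma_j)^{1/j}\to\int_0^1K(v,v)\,dv=1/(m-1)!$, again a contradiction.

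For $132$ the formula gives $\gamma_j=1/(2^jj!(2j+1))$. Thus $G(w)=\int_0^1e^{wv^2/2}dv$, which is positive on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
The patterns in (3) are covered by~\cite[Theorem~1 and Corollary~4]{BS}. In the notation of that paper, the patterns $1$, $21$ and $321$ arise from $\cf$ by setting, respectively, $p=r=s=t=u=q$; $p=s=q$; and $s=q$, with all other parameters equal to $1$. The coefficients $\beta_n$ of these continued fractions are $q^2n^2$, $qn^2$ and $n^2$. They are nonnegative, so the sequences are moment sequences. Reversal takes care of $12$ and $123$. Thus (3) implies (1), which implies (2).

Suppose that (3) fails. Up to symmetry, either $m\ge4$ or $\tau=132$. Let $w_0$ be a zero of $G$ of least modulus, and put $r_0=|w_0|^{1/d}$. The solutions of $\zeta^d=\pm w_0$ are $2d$ equally spaced points on $|\zeta|=r_0$. One of them lies in the open second quadrant. This is automatic for $d\ge3$, and it holds for $132$ because $w_0$ is not real. We may therefore fix a sign $s$ and a point $\zeta_0$ with
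\[
G(s\zeta_0^d)=0,\qquad-r_0<\re\zeta_0<0.
\]
Put $t=s\lambda^{-d}$ and $q=1+t$, where $\lambda\to\infty$.

Cut a scheme at its gaps smaller than $d$, obtaining runs of sizes $\ell_0,\ldots,\ell_b$. Within a run, the first letters of the windows must be in a prescribed monotone order. These conditions involve disjoint positions for different runs, so $P(S)\le\prod_i1/\ell_i!$. The length of the scheme is $1+d|S|$ minus the total amount by which its $b$ short gaps fall below $d$. Hence, for $|z|\le R:=2r_0\lambda$, the schemes with $b\ge1$ contribute to~\eqref{eq-C} at most
\[
R\sum_{b\ge1}e^{(b+1)|t|R^d}(R-1)^{-b}=O(1)
\]
in absolute value. The other schemes contribute $-z(G(tz^d)-1)$. So $\omega$ is analytic in $|z|<R$ for large $\lambda$, and
\[
\lambda^{-1}\omega(\lambda\zeta)\longrightarrow-\zeta\,G(s\zeta^d)\qquad\text{uniformly for }|\zeta|\le2r_0.
\]

Choose $r$ with $|\re\zeta_0|<r<r_0$. By Hurwitz's theorem, for large $\lambda$ the function $\omega(\lambda\zeta)$ has exactly one zero in $|\zeta|<r$. That zero is positive, because $\omega(0)=1$ and the limit is negative for small $\zeta>0$. If $(M_n^\tau(q))$ were a moment sequence, Lemma~\ref{lem-strip} would now exclude all zeros with $-r<\re\zeta<0$ and $|\zeta|<2r_0$. But Hurwitz's theorem also supplies a zero tending to $\zeta_0$. Thus (2) fails.
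\end{proof}

Corollary~\ref{cor-finite} and Theorem~\ref{thm-class} suggest the following.

\begin{conjecture}
The five patterns in Theorem~\ref{thm-class} are the only consecutive patterns whose avoiders are counted by a moment sequence.
\end{conjecture}

\subsection{Classical patterns}\label{sec-classical}

In this subsection $\tau\in\cs_k$ is a classical pattern. For $k=2$ the distribution is that of the inversions, another specialization of $\cf$~\cite{BS}. A typical long pattern behaves differently.

\begin{theorem}\label{thm-classical}
As $k\to\infty$, a proportion $1-o(1)$ of the classical patterns $\tau\in\cs_k$ admit constants $q_0<1$ and $r_0$ with the following property. Let $a_n$ be either
\begin{enumerate}
\item $M_n^\tau(q)$, where $q_0<q<1$, or
\item the number of $\sigma\in\cs_n$ with at most $r$ occurrences of $\tau$, where $r\ge r_0$.
\end{enumerate}
Then $a_n^2>a_{n-2}a_{n+2}$ for some even $n$. In particular, $(a_n)$ is neither a moment sequence nor log-convex.
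\end{theorem}

The reason is that log-convexity limits how abruptly $a_n/n!$ can start to decay, whereas $\occ_\tau$ is too concentrated to permit such a gradual onset. The concentration is governed by the following density.

Let $U_1<\cdots<U_k$ and $V_1<\cdots<V_k$ be the order statistics of two independent uniform samples from $[0,1]$, and put $Z_i=(U_i,V_{\tau(i)})$. The density of $U_i$ is $b_i(x)=k\binom{k-1}{i-1}x^{i-1}(1-x)^{k-i}$, so the average of the densities of the $Z_i$ is
\[
f(x,y)=\frac1k\sum_{i=1}^kb_i(x)\,b_{\tau(i)}(y).
\]
We have $\sum_ib_i=k$. With the usual bound on binomial probabilities this gives
\begin{equation}\label{eq-fbound}
f(x,y)\le\max_jb_j(y)=O\Bigl(\sqrt{k/(y(1-y))}\Bigr).
\end{equation}
Put $\eta=1/\log k$ and $Q=[0,1]\times[\eta,1-\eta]$. Complements and unlabeled integrals refer to the unit square.

\begin{lemma}\label{lem-typical}
For a proportion $1-o(1)$ of the $\tau\in\cs_k$,
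\begin{equation}\label{eq-typical}
\int(f-1)^2\le\frac45\qquad\text{and}\qquad\int_{Q^c}f^2\le\eta^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau$ uniformly at random, and let $s(x)=\frac1k\sum_ib_i(x)^2\geq1$. The formulas for the mean and variance of a permutation sum give
\[
\E f(x,y)=1,\qquad\Var f(x,y)=\frac{(s(x)-1)(s(y)-1)}{k-1}.
\]
By the beta integral and the identity $\sum_i\binom{2i}i\binom{2n-2i}{n-i}=4^n$,
\[
\int_0^1s(x)\,dx=\frac{k\,4^{k-1}(k-1)!^2}{(2k-1)!}\sim\frac{\sqrt{\pi k}}2.
\]
Hence $\E\int(f-1)^2\to\pi/4<4/5$. As $s\le\max_jb_j$, we also obtain $\E\int_{Q^c}f^2=O(\sqrt\eta)$. Markov's inequality gives the second assertion.

For the first, it now suffices to show that $F(\tau)=\int_Qf^2$ has variance $o(1)$. Let $\tau'$ be obtained by exchanging the letters in independent uniform positions $i,j$, and let $f'$ be its density. This random transposition walk has spectral gap $2/k$~\cite{DS}, so
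\[
\Var F\le\tfrac k4\,\E\bigl(F(\tau)-F(\tau')\bigr)^2=\tfrac k2\,\E\bigl(F(\tau)-F(\tau')\bigr)_+^2.
\]
Put $u_i=\int_Qf\,b_i(x)b_{\tau(i)}(y)$. Then $F(\tau)-F(\tau')\le2\int_Qf(f-f')\le\frac2k(u_i+u_j)$, and Jensen's inequality gives $\frac1k\sum_iu_i^2\le\int_Qf^3$. By~\eqref{eq-fbound},
\[
\Var F\le\frac8k\,\E\int_Qf^3=O\bigl((k\eta)^{-1/2}\bigr)=o(1).\qedhere
\]
\end{proof}

The next lemma turns~\eqref{eq-typical} into a lower tail bound. Write $\Lambda(n)=n^k/k!^2$, which is at least the mean of $\occ_\tau$ on $\cs_n$. Set $H=21160$, so that $8H/5=184^2$.

\begin{lemma}\label{lem-tail}
Let $k$ be sufficiently large and let $\tau$ satisfy~\eqref{eq-typical}. For all sufficiently large $n$, a uniform $\sigma\in\cs_n$ satisfies
\[
\PP\bigl(\occ_\tau(\sigma)\le e^{-187}\Lambda(n)\bigr)\le e^{-(H-1)n/k^2}.
\]
\end{lemma}

\begin{proof}
We first show that, for any probability density $\rho$ on the square,
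\begin{equation}\label{eq-entropy}
\int\rho\log\rho\le H/k^2\quad\Longrightarrow\quad\E\prod_{i=1}^k\rho(Z_i)\ge e^{-186}.
\end{equation}
Error terms refer to $k\to\infty$ and are uniform in $\rho$ and $\tau$.

Put $u=\rho-1$ and $\varphi(u)=(1+u)\log(1+u)-u$. Then $\int\varphi(u)\le H/k^2$ and $\varphi(u)\ge u^2/(2(1+u_+))$. Let $\delta=\eta^{1/16}$ and $a=3H/k$, and let $v$ equal $u$ where $-\delta\le u\le a$, and $0$ elsewhere. We have $\int u=0$, and $\varphi(u)\ge Hu/k$ for $u>a$. Consequently
\[
\int v\ge-\int_{\{u>a\}}u\ge-\frac1k,\qquad k\|v\|_2\le\sqrt{2H}+o(1).
\]
The variable $W=\sum_i\log(1+v(Z_i))$ is at most $3H$. Since $\log(1+v)\ge v-v^2$ for $v\geq-1/2$,
\[
\E W\ge k\int v-k\|f-1\|_2\|v\|_2-k\|v\|_\infty\|f\|_2\|v\|_2\ge-185-o(1).
\]

The set $B=\{u<-\delta\}$ has area $|B|\le2H/(\delta k)^2$. Let $\mathcal G$ be the event that no $Z_i$ lies in $B$. Using~\eqref{eq-fbound} on $Q$ and~\eqref{eq-typical} on $Q^c$,
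\[
\PP(\mathcal G^c)\le k\int_Bf\le O\bigl(k^{3/2}\eta^{-1/2}|B|\bigr)+k|B|^{1/2}\eta^{1/8}=o(1).
\]
As $W\le3H$, it follows that $\E(W\mid\mathcal G)\ge-185-o(1)$. On $\mathcal G$ we have $\prod_i\rho(Z_i)\ge e^W$. Jensen's inequality, conditional on $\mathcal G$, proves~\eqref{eq-entropy}.

Now generate $\sigma$ from $n$ independent uniform points in the square, with empirical measure $\nu_n$. Let $O$ be the open set of $k$-tuples of points with increasing first coordinates and with second coordinates ordered like $\tau$. Then $\nu_n^{\otimes k}(O)=\occ_\tau(\sigma)/n^k$, while a measure $\nu$ with density $\rho$ has $\nu^{\otimes k}(O)=k!^{-2}\,\E\prod_i\rho(Z_i)$.

The set $\Gamma$ of probability measures with $\nu^{\otimes k}(O)\le e^{-187}k!^{-2}$ is weakly closed, since $O$ is open. By~\eqref{eq-entropy}, the relative entropy of each of its members with respect to Lebesgue measure is at least $H/k^2$. Sanov's theorem \cite[Thm.~6.2.10]{DZ} therefore gives $\limsup\frac1n\log\PP(\nu_n\in\Gamma)\le-H/k^2$.
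\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classical}]
Fix a large $k$ and a pattern satisfying~\eqref{eq-typical}. Put $h(n)=-\log(a_n/n!)\ge0$. In case (1), write $q=e^{-\theta}$ and let $\ell$ be the largest even integer with $\theta\Lambda(k\ell)\le\ell/k$. In case (2), let $\ell$ be the largest even integer with $\Lambda(k\ell)\le r/2$. Then $\ell\to\infty$ as $q\to1$ or $r\to\infty$, and eventually
\[
\theta\Lambda(k\ell)\ge\ell/(2k),\qquad\text{respectively}\qquad\Lambda(k\ell)\ge r/4.
\]

Set $n_-=(k-1)\ell$, $n_0=k\ell$ and $n_+=(k+200)\ell$. By Jensen's inequality in case (1), and Markov's in case (2), we have $h(n_0)\le\ell/k$. Since $k$ is large, $\Lambda(n_+)\ge e^{199}\Lambda(n_0)$. As $e^{12}>2H$, the threshold $e^{-187}\Lambda(n_+)$ is at least $H\ell/(\theta k)$ in case (1), and at least $r$ in case (2). In both cases Lemma~\ref{lem-tail} yields
\begin{equation}\label{eq-hlower}
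h(n_+)\ge21159\,\ell/k-\log2.
\end{equation}

Suppose that $a_n^2\le a_{n-2}a_{n+2}$ for all even $n\geq2$. For even $n>n_-$ this implies
\[
h(n+2)-2h(n)+h(n-2)\le\log\frac{(n+2)(n+1)}{n(n-1)}\le\frac4{n_-}.
\]
Thus $g(n)=h(n)-(n-n_0)^2/(2n_-)$ is concave on the even integers $n\ge n_-$. In particular $g(n_+)\le201g(n_0)-200g(n_-)$, whence
\[
h(n_+)\le\frac{(201+100+20000)\,\ell}{k-1}=\frac{20301\,\ell}{k-1}.
\]
For large $k$ and $\ell$, this contradicts~\eqref{eq-hlower}.

Finally, every positive log-convex sequence satisfies $a_n^2\le a_{n-2}a_{n+2}$. By Cauchy--Schwarz, so does every moment sequence when $n$ is even.
\end{proof}

The proof takes $n\to\infty$ with $k$ fixed, so that occurrences are plentiful. An analogous argument for avoidance would have to control their first appearance.

\begin{problem}
Does the conclusion of Theorem~\ref{thm-classical} hold for $q=0$?
\end{problem}

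\section{The Central Estimate}\label{sec-central}

We now prove Theorem~\ref{thm-main}. We first show that $C$ is small on a large disc, whatever the patterns may be. A representing measure would then allow us to enlarge that disc on one side. This forces $C$ to be smaller than its leading coefficient permits.

Throughout, $N=|T|$ and $0\le q<1$. To remove the dependence on $q$, put
\[
\lambda=(1-q)^{-1/(m-1)}\ge1,\qquad c(y)=\lambda^{-1}C(\lambda y)=\frac N{m!}\,y^m+O(y^{m+1}).
\]

\subsection{Preliminaries}

Call a scheme \emph{sparse} if no position lies in three of its windows.

\begin{lemma}\label{lem-cancel}
The coefficient of $z^n$ in $C$ has absolute value at most $\sum_S(1-q)^{|S|}P(S)$, where $S$ ranges over the sparse schemes of length $n$.
\end{lemma}

\begin{proof}
Mark each occurrence in $X_1\cdots X_n$ independently with probability $1-q$, and let $I$ be the set of starting positions of marked occurrences. Let $s(i)$ be the sum of $(-1)^{|S|}$ over the schemes $S\subseteq I$ with largest element $i$. By~\eqref{eq-C}, the coefficient in question is $-\E\,s(n-m+1)$.

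Put $\Sigma(i)=\sum_{h\le i}s(h)$. Then $\Sigma(i)=0$ for $i\le0$, and $\Sigma(1)\in\{0,-1\}$. Let $i>1$. If $i\notin I$, then $\Sigma(i)=\Sigma(i-1)$. If $i\in I$, deleting $i$ from each scheme gives $s(i)=\Sigma(i-m)-\Sigma(i-1)$, that is, $\Sigma(i)=\Sigma(i-m)$. Thus $\Sigma$ takes only the values $0$ and $-1$, and $|s(i)|\le1$.

The coefficient is therefore bounded by the probability that $I$ contains a scheme of length $n$. An inclusion-minimal such scheme is sparse, because the middle one of three windows with a common position can be deleted. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem-majorant}
Write $c(y)=\sum_nc_ny^n$. For $r>0$,
\[
\sum_n|c_n|r^n\le\frac{Nr^m}{m!}+\sum_{j\ge2}B(r)^j,\qquad\text{where}\quad B(r)=N\sum_{p=0}^{m-1}\Bigl(\frac{4^pr^{m+p}}{(m+p)!}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a sparse scheme of length $n$ with $j\ge2$ windows. Let $p_h\le m-1$ be the number of positions belonging only to its $h$th window. These numbers determine the successive overlaps, and hence determine $S$. Counting positions gives $\sum_h(m+p_h)=2n$.

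Let $Y_h$ be the vector of variables shared by windows $h$ and $h+1$. As $S$ is sparse, the $Y_h$ are independent. Let $\phi_h$ be the probability that window $h$ forms a pattern of $T$, conditional on its shared variables. Then
\[
P(S)=\E\bigl[\phi_1(Y_1)\,\phi_2(Y_1,Y_2)\cdots\phi_j(Y_{j-1})\bigr]\le\prod_h\|\phi_h\|_2,
\]
because the norm of an integral operator on $L^2$ is at most the $L^2$ norm of its kernel.

Suppose first that $T=\{\tau\}$, and write $p=p_h$. Then $\|\phi_h\|_2^2$ is the probability that two copies of the window both form $\tau$, where the copies have the same $m-p$ shared variables and independent private ones. An ordering of these $m+p$ variables in which both copies form $\tau$ is determined by how the two ordered sets of $p$ private variables interleave. So the probability is at most $\binom{2p}p/(m+p)!\le4^p/(m+p)!$. For general $T$, the triangle inequality multiplies the resulting bound on $\|\phi_h\|_2$ by $N$.

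Summing over $p_1,\ldots,p_j$, we find that the sparse schemes with $j$ windows satisfy $\sum_SP(S)r^{n(S)}\le B(r)^j$. Finally, $n\le1+j(m-1)$, so $(1-q)^j\lambda^{n-1}\le1$. The claim follows from Lemma~\ref{lem-cancel}.
\end{proof}

We will use two bounds on $B$. The first comes from $x^n/n!\le e^x$, and the second from $(m+p)!\ge m!\,m^p$:
\begin{equation}\label{eq-B}
B(r)\le Nm\,2^{-m}e^{2r},\qquad B(m/4)\le Nm\Bigl(\frac{(m/4)^m}{m!}\Bigr)^{1/2}.
\end{equation}

\subsection{Enlarging the disc}

Let $\D$ be the open unit disc, and let $\D'$ be the open disc with center $-\frac12+i$ and radius $\frac12$. Note that $\D'$ lies in the strip $-1<\re u<0$. Put $\Omega=\D\cup\D'$, and let $\psi:\Omega\to\D$ be a conformal bijection with $\psi(0)=0$.

\begin{lemma}\label{lem-conformal}
There is an arc $J$ of the circle $|u|=50/69$, of positive length, on which $|\psi|<0.67$.
\end{lemma}

\begin{proof}
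Rotate so that the center of $\D'$ lies on the positive real axis. The two boundary circles then meet orthogonally at $e^{\pm i\beta}$, where $\tan\beta=1/2$. The M\"obius map
\[
u\longmapsto e^{-i\beta}\,\frac{u-e^{i\beta}}{u-e^{-i\beta}}
\]
takes $\Omega$ onto the sector $0<\arg<3\pi/2$. It takes a real point $x\in[0,\cos\beta)$ to $e^{i(2\alpha-\beta)}$, where
\[
\tan\alpha=\frac{\sin\beta}{\cos\beta-x}=\frac1{2-\sqrt5\,x}.
\]
In particular, $0$ goes to $e^{i\beta}$. The power $2/3$ maps the sector onto the upper half-plane, so
\[
|\psi(x)|=\left|\frac{e^{2i(2\alpha-\beta)/3}-e^{2i\beta/3}}{e^{2i(2\alpha-\beta)/3}-e^{-2i\beta/3}}\right|=\frac{\sin(2(\alpha-\beta)/3)}{\sin(2\alpha/3)}.
\]
For $x=50/69$ we have $\tan\alpha=2.63\ldots$, so $69^\circ<\alpha<69.5^\circ$, while $\beta>26.5^\circ$. Hence
\[
|\psi(x)|<\frac{\sin28.67^\circ}{\sin46^\circ}<\frac{0.480}{0.719}<0.67.
\]
The lemma follows by continuity.
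\end{proof}

What matters is that $0.67<e/4$. For the disc $\D$ alone the corresponding value would be $50/69$, which exceeds $e/4$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\vartheta>0$ be the proportion of its circle occupied by $J$. Choose $0<\varepsilon\le0.001$ with
\begin{equation}\label{eq-eps}
2\varepsilon<\vartheta\log(e/2.7).
\end{equation}
Suppose that $(M_n^T(q))$ is a moment sequence. We derive a contradiction for large $m$, using estimates that are uniform in $T$ and $q$.

\emph{The disc.} Put $\rho=0.345$ and $R=\lambda\rho m$. We have $2\rho-\log2<-0.003$ and $e\rho<0.94$. By Lemma~\ref{lem-majorant} and~\eqref{eq-B}, the series for $c$ converges absolutely on $|y|\le\rho m$, and $|c|\le1/4$ there. The Schwarz lemma gives
\begin{equation}\label{eq-small}
|C(z)|\le|z|/4\qquad(|z|\le R).
\end{equation}
By Rouch\'e's theorem, $\omega=1-z+C$ has exactly one zero $z_0$ in this disc, counted with multiplicity. Since $\omega(0)>0>\omega(2)$, we have $0<z_0<2$. It follows that
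\begin{equation}\label{eq-compare}
|\omega(z)|\ \text{ and }\ |z-z_0|\ \text{ lie between }\ \tfrac12|z|\ \text{ and }\ \tfrac32|z|\qquad(4\le|z|\le R).
\end{equation}

\emph{The continuation.} Apply Lemma~\ref{lem-strip} with $r=R$. It continues $A=1/\omega$ to $R\Omega$, with no singularity other than the simple pole at $z_0$. Hence
\[
\Phi(u)=\Bigl(u-\frac{z_0}R\Bigr)\bigl(1-(1-Ru)A(Ru)\bigr)
\]
is analytic in $\Omega$. For $|u|\le1$ and $z=Ru$ we have
\begin{equation}\label{eq-Phi}
\Phi(u)=\frac{(z-z_0)\,C(z)}{R\,\omega(z)}.
\end{equation}
So $\Phi$ vanishes to order $m$ at $0$. By~\eqref{eq-small}, \eqref{eq-compare} and the maximum principle, $|\Phi|\le1$ on $\D$. For $u\in\D'$, Lemma~\ref{lem-strip} and~\eqref{eq-small} give
\[
|A(Ru)|\le\frac1{\omega(R\re u)}\le\frac4{3R\,|\re u|},\qquad\text{and so}\qquad|\Phi(u)|\le3\Bigl(1+\frac4{|\re u|}\Bigr).
\]

Let $\kappa=0.67/0.675<1$. The set $\{|\psi|\le\kappa\}$ is compact, and its part outside $\D$ is a compact subset of $\D'$. Thus $|\Phi|$ is bounded on this set by an absolute constant $K$. Applying the Schwarz lemma to $\Phi\circ\psi^{-1}$, which has a zero of order $m$, we obtain
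\[
|\Phi(u)|\le K\bigl(|\psi(u)|/\kappa\bigr)^m\le K\,(0.675)^m\qquad(u\in J).
\]

\emph{The contradiction.} Under $y=\rho mu$, the circle $|u|=50/69$ becomes $|y|=m/4$. On it, \eqref{eq-compare} and~\eqref{eq-Phi} give $|c(y)|\le3\rho m|\Phi(u)|$. Put $D(y)=m!\,c(y)/y^m$, an analytic function with $D(0)=N\ge1$. By Stirling's formula,
\[
\log|D(y)|\le m\log(2.7/e)+O(\log m)
\]
on a proportion $\vartheta$ of the circle $|y|=m/4$. On the whole circle, Lemma~\ref{lem-majorant} and~\eqref{eq-B} give $|D|\le N+2m^2N^2$, since $B(m/4)\le1/2$. As $\log|D|$ is subharmonic,
\[
0\le\log|D(0)|\le m\bigl(\vartheta\log(2.7/e)+2\varepsilon\bigr)+O(\log m).
\]
For large $m$, this contradicts~\eqref{eq-eps}.
\end{proof}

\subsection{Ties to previous methods}

The cancellation in Lemma~\ref{lem-cancel} is an elementary form of the one behind the chain method of Dotsenko and Khoroshkin~\cite{DK}, which goes back to Anick. Random marking extends it to all $q\in[0,1)$. Integral operators on the unit cube were applied to consecutive patterns by Ehrenborg, Kitaev and Perry~\cite{EKP}, and the product bound in Lemma~\ref{lem-majorant} is the path case of Finner's inequality~\cite{Finner}. The principles in Lemma~\ref{lem-strip} are classical in the theory of analytic characteristic functions~\cite{Lukacs}. What is added here is a zero-free region for $\omega$, apart from $z_0$, that is uniform over all patterns and large enough to conflict with these principles.

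The numbers $(jd+1)!\,\gamma_j$ in the proof of Theorem~\ref{thm-class} are the overlap-one packing numbers of Blitvi\'c, Kammoun and Steingr\'imsson~\cite{BKS}, who prove that many families of packing numbers are moment sequences. Those results concern permutations with prescribed occurrences, indexed by the number of occurrences, and are consistent with ours.

For a fixed classical pattern, the variance and asymptotic normality of $\occ_\tau$ were studied by B\'ona~\cite{Bona} and by Janson, Nakamura and Zeilberger~\cite{JNZ}. The entropy description of its large deviations was developed by Kenyon, Kr\'al', Radin and Winkler~\cite{KKRW}. Theorem~\ref{thm-classical} rests on the observation that the normalized variance $\int(f-1)^2$ of a typical long pattern is close to $\pi/4$, and so lies below the critical value $1$ imposed by the curvature of $\log n!$.

\end{document}
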